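\documentclass[10pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\T{\mathbb T}
\newcommand\ii{\mathrm i}
\newcommand\ee{\mathrm e}
\newcommand\df{\mathrm d}
\newcommand\ut{\mathrm u}
\newcommand\st{\mathrm s}
\newcommand\Id{\mathrm{Id}}
\newcommand\eps\varepsilon
\newcommand\A{\mathcal A}
\newcommand\G{\mathcal G}
\newcommand\I{\mathcal I}
\newcommand\J{\mathcal J}
\newcommand\K{\mathcal K}
\newcommand\M{\mathcal M}
\newcommand\Ord{\mathcal O}
\newcommand\scprod[2]{\langle#1,#2\rangle}
\DeclareMathOperator\sech{sech}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

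\begin{document}

\title{A short proof of the exponentially small splitting estimates\\
for whiskered tori with quadratic and cubic frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and complete proof of the asymptotic estimate of Delshams,
Gonchenko and Guti\'errez for the maximal splitting distance of a whiskered
torus with fast quadratic or cubic golden frequencies. The proof includes the
validation of the Poincar\'e--Melnikov method, and quotes from perturbation
theory only the classical KAM theorem on a fixed complex strip. The whiskers
are obtained from one contraction in a weighted Fourier algebra, and their
difference from one Neumann series. No hyperbolic normal form, extension
theorem or flow-box coordinates are needed. The exponent of the splitting is
the length of a shortest integer vector in a suitable norm, and we compute it
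by hand from the field norm. The analytic part applies to badly approximable
frequencies in any dimension, and allows larger perturbations than the original
statement.
\end{abstract}

\section{Introduction}

\subsection{Background and objectives}

Our purpose is to give a simpler proof of the main theorem of Delshams,
Gonchenko and Guti\'errez \cite{DGG14a}. That theorem concerns a pendulum
coupled to $\ell$ rotors with \emph{fast frequencies}
$\omega_\eps=\omega/\sqrt\eps$, through a perturbation of size $\mu=\eps^p$.
It determines, up to bounded factors, the \emph{maximal splitting distance}
between the whiskers of an invariant torus, for 24 quadratic vectors $\omega$
($\ell=2$) and for the cubic golden vector ($\ell=3$).

There are two things to prove. First, one has to find the size of the Melnikov
function, which depends on the arithmetic of $\omega$
\cite{Sim94,DGJS97}. In \cite{DGG14a}, following \cite{DG03}, the integer
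vectors are sorted into resonant sequences by means of a unimodular matrix, and
a condition separating the primary sequence from the others is checked
numerically. Second, one has to show that this exponentially small first order
term dominates the error, although $\mu$ is only a power of $\eps$. This harder
step is deferred in \cite{DGG14a}. It is carried out in \cite{DG04} for the
golden number, and in \cite{DGG16,DGG20} for all quadratic and complex cubic
vectors; see also \cite{DGG14b} for ratios of constant type. These proofs rest
on \cite{DGS04}, where the local whiskers come from a quantitative hyperbolic
KAM theorem, are extended to a complex domain, and are compared in flow-box
coordinates. The other standard approach solves the Hamilton--Jacobi equation
and then straightens a characteristic vector field \cite{Sau01,LMS03}; for its
use with one fast frequency, see \cite{BFGS12,Gul26}.

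We prove both steps directly, thanks to three simplifications.
\begin{itemize}
\item The exponents of the Melnikov harmonics are the values of a \emph{norm}
on $\Z^\ell$. A packing argument shows that only its least nonzero value $B$
matters, and the integrality of the field norm determines $B$.
\item No harmonic has to be estimated beyond the accuracy $\ee^{-B}$. So we use
a Fourier norm whose weight \emph{grows slowly after reaching about $\ee^B$}.
The harmonics that are affected by the fast growth have no small divisors, and
the others are controlled by the ordinary KAM theorem.
\item Both whiskers are parameterized with the same linear inner dynamics.
Their difference then solves a \emph{linear system} whose differential operator
already has constant coefficients, and there is nothing to straighten. One
homoclinic point disposes of the averages.
\end{itemize}

Several tools are borrowed. Deducing exponential smallness from bounds on a
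complex strip is Lazutkin's idea \cite{Laz03}. Its quasiperiodic form, and the
choice of the distance to the singularities, come from \cite{DGJS97,DGS04}.
The use of the separatrix time as a coordinate, and the integration of each
harmonic from the top or the bottom of the domain, are as in \cite{Sau01}.
Linear equations for the difference of two parameterizations are familiar in
problems with one frequency, for instance \cite{BCS13,Gai13}. The Lagrangian
argument giving a homoclinic point is that of \cite{Eli94,DG00}. Measuring
small divisors by a field norm is classical \cite{Cas57}.

\subsection{Setup and main result}

On $\T\times\R\times\T^\ell\times\R^\ell$ we consider the Hamiltonian
\begin{equation}\label{eq:H}
\begin{gathered}
H(x,y,\varphi,I)=\scprod{\omega_\eps}I+\tfrac12\scprod{\Lambda I}I
 +\tfrac12y^2+\cos x-1+\mu f(\varphi)\cos x,\\
f(\varphi)=\sum_{k\in\mathcal Z}\ee^{-\rho|k|}\cos(\scprod k\varphi-\sigma_k).
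\end{gathered}
\end{equation}
Here $\rho>0$, the phases $\sigma_k$ are arbitrary, $\Lambda$ is symmetric, and
$\mathcal Z\subset\Z^\ell$ contains one vector from each pair $\pm k$.
The standing hypotheses are
\begin{equation}\label{eq:hyp}
\det\begin{pmatrix}\Lambda&\omega\\ \omega^\top&0\end{pmatrix}\ne0,
\qquad
|\scprod k\omega|\ge\frac\gamma{|k|^{\ell-1}}
\quad(k\in\Z^\ell\setminus\{0\}),
\end{equation}
with some $\gamma>0$. We write $a\lesssim b$ or $a=\Ord(b)$ if $|a|\le Cb$ with
$C$ independent of $\eps$, and $a\sim b$ if $a\lesssim b\lesssim a$.
The Fourier coefficients of a function $g$ on $\T^\ell$ are denoted $g_k$.

The whiskered torus lies in the invariant manifold $x=y=0$. There, in the
variable $\hat I=\sqrt\eps\,I$ and the time $t/\sqrt\eps$, the motion is
governed by
\[
K_\chi=\scprod\omega{\hat I}+\tfrac12\scprod{\Lambda\hat I}{\hat I}
 +\chi f(\varphi),\qquad\chi=\eps\mu,
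\]
a regular perturbation of a fixed integrable system. We use the isoenergetic
KAM theorem \cite{Arn63} in the following form (apply \cite[Th.~3.6]{HL19} to
the approximately invariant torus $\hat I=0$).
\begin{quote}\itshape
Under \eqref{eq:hyp}, for small $\chi$ the level $K_\chi=0$ contains an
invariant Lagrangian torus $\varphi=\theta+u(\theta)$,
$\hat I=\hat v(\theta)$, on which $\dot\theta$ is a constant multiple
$(1+\Ord(\chi))\,\omega$ of $\omega$. The functions $u,\hat v$ are real
analytic and $\Ord(\chi)$ on a complex strip independent of $\chi$.
\end{quote}
Thus $H$ has an isotropic invariant torus
$\mathcal T=\{(0,0,\theta+u(\theta),v(\theta))\}$, with inner dynamics
$\dot\theta=\nu$. We only retain that, for some fixed $\rho_0>0$, however
small,
\begin{equation}\label{eq:kam}
\nu=(1+\Ord(\mu))\,\omega_\eps,\qquad
\sum_k(1+|k|)\,\ee^{2\rho_0|k|}(|u_k|+|v_k|)\lesssim\mu/\sqrt\eps .
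\end{equation}
In particular, the exact energy chosen for $\mathcal T$ plays no role.

We shall see that the unstable and stable whiskers of $\mathcal T$, followed
along the upper separatrix, cut the transverse section $x=\pi$ in graphs
$y=y^{\ut,\st}(\varphi)$, $I=\J^{\ut,\st}(\varphi)$. The \emph{splitting
function} is
\[
\M=\J^\ut-\J^\st .
\]
Its maximum does not depend on how the section is parameterized. The remark
closing the paper shows that measuring the distance in nearby coordinates, as
is done with flow-box coordinates in \cite{DGG16,DGG20}, leads to the same
estimate.

The frequency vectors of interest, which all satisfy the Diophantine condition
in \eqref{eq:hyp}, are the following. The norms are those of \cite{DGG14a}.
\begin{itemize}
\item \emph{Quadratic case}: $\ell=2$, $|k|=|k_1|+|k_2|$ and
$\omega=(1,\Omega)$, where $\Omega$ is one of the continued fractions
$\Omega_a=[\overline a]$, $a\ge1$, or $\Omega_{1,a}=[\overline{1,a}]$,
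$a\ge2$. We put $\lambda=1/\Omega$ and $\lambda=1/(1-\Omega)$ respectively.
\item \emph{Cubic case}: $\ell=3$, $|k|$ is the Euclidean norm and
$\omega=(1,\Omega,\Omega^2)$, where $\Omega\approx0.682328$ satisfies
$\Omega^3+\Omega=1$. We put $\lambda=1/\Omega$.
\end{itemize}

\begin{theorem}[main result]\label{thm:main}
In both cases, assume \eqref{eq:hyp} and let $\mu=\eps^p$ with $p>1+3/\ell$.
Then, for all sufficiently small $\eps$,
\[
\max_{\T^\ell}|\M|\sim\frac\mu{\eps^{1/\ell}}
\exp\Bigl\{-\frac{C_0h_1(\eps)}{\eps^{1/2\ell}}\Bigr\},
\]
with $C_0$ and $h_1$ given by \eqref{eq:C0} and \eqref{eq:h1}. Moreover:
\begin{itemize}
\item[\rm(a)] in the quadratic case, $h_1$ is $4\ln\lambda$-periodic in
$\ln\eps$, with minimum $1$ and maximum
$A_1=\frac12(\lambda^{1/2}+\lambda^{-1/2})$;
\item[\rm(b)] in the cubic case $A_0^-\le h_1\le A_1^+$, where, with
$\delta\approx0.2895$ given by \eqref{eq:delta},
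\[
A_0^-=(1-\delta)^{1/3},\qquad
A_1^+=\frac{(1+\delta)^{1/3}}3
\biggl[2\Bigl(\frac{\sqrt\lambda+1}{2\lambda}\Bigr)^{1/6}
+\Bigl(\frac{2\lambda}{\sqrt\lambda+1}\Bigr)^{1/3}\biggr].
\]
\end{itemize}
\end{theorem}

The analytic content of this result is independent of the algebraic nature of
$\omega$. To state it, define
\begin{equation}\label{eq:B}
d=\eps^{1/2\ell},\qquad
\beta(k)=\rho|k|+\frac\pi2|\scprod k{\omega_\eps}|,\qquad
B=\min_{k\in\Z^\ell\setminus\{0\}}\beta(k).
\end{equation}

\begin{theorem}\label{thm:general}
Let $\ell\ge2$, let $|\cdot|$ be any norm on $\R^\ell$, and assume
\eqref{eq:hyp}. If $\mu=\eps^p$ with $p>1+3/\ell$, then
$\max|\M|\sim\mu d^{-2}\ee^{-B}$ for all sufficiently small $\eps$.
\end{theorem}

\noindent\textbf{Remarks.}
\begin{enumerate}
\item The theorem of \cite{DGG14a} is Theorem~\ref{thm:main} restricted to
$p>3$, with $a\le13$ for $\Omega_a$ and $a\le12$ for $\Omega_{1,a}$.
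The remaining values of $a$ are studied, for $p>3$, in \cite{DGG16}.
\item We do not address the transversality of the whiskers \cite{DGG16}, or the
quasiperiodicity of $h_1$ in the cubic case \cite{DGG20}. Neither is part of
the theorem of \cite{DGG14a}.
\end{enumerate}

In Section~\ref{sect:arith} we compute $B$ and establish (a) and (b).
In Section~\ref{sect:est}, which can be read independently, we prove
Theorem~\ref{thm:general}.

\section{Arithmetic properties of quadratic and cubic frequencies}
\label{sect:arith}

\subsection{Field norm and primary resonances}

In all our cases $\Omega$ is an algebraic integer, since
$\Omega_a^2+a\Omega_a=1$ and $\Omega_{1,a}^2+a\Omega_{1,a}=a$. Hence
$k\mapsto\alpha=\scprod k\omega$ identifies $\Z^\ell$ with the ring
$\Z[\Omega]$. Fix a conjugate $\Omega'\ne\Omega$, let $\omega'$ be the
corresponding vector, and put $\alpha'=\scprod k{\omega'}$. For $k\ne0$ the
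absolute value of the field norm,
\[
N(\alpha)=|\alpha|\,|\alpha'|^{\ell-1},
\]
is a positive integer. As $|\alpha'|\lesssim|k|$, this gives the Diophantine
condition. We have $1/\lambda\in\Z[\Omega]$ and $N(1/\lambda)=1$, so $\lambda$
is a unit. The vectors with $\alpha=\pm\lambda^{-n}$, $n\in\Z$, will be called
\emph{primary}.

The pair $(\alpha,\alpha')$ is a system of linear coordinates on $\R^\ell$,
with values in $\R\times\R$ or $\R\times\C$. Let $k^\bot$ be the vector with
coordinates $(0,\alpha')$, so that $|k-k^\bot|\lesssim|\alpha|$. For $\ell=2$,
$|k^\bot|$ is a multiple of $|\alpha'|$, and for $\ell=3$, $|k^\bot|^2$ is a
positive definite quadratic form in $\alpha'\in\C$. Therefore
\begin{equation}\label{eq:b}
|k^\bot|^{\ell-1}=\gamma^*\,b(\alpha)\,|\alpha'|^{\ell-1},\qquad
b(\alpha)=\begin{cases}1,&\ell=2,\\
1+\delta\cos(2\arg\alpha'+\vartheta),&\ell=3,\end{cases}
\end{equation}
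with constants $\gamma^*>0$, $0\le\delta<1$ and $\vartheta$. We set
\begin{equation}\label{eq:C0}
C_0=\ell\Bigl(\frac\rho{\ell-1}\Bigr)^{(\ell-1)/\ell}
\Bigl(\frac{\pi\gamma^*}2\Bigr)^{1/\ell},\qquad
g(\alpha)=\frac d{C_0}\Bigl(\rho|k^\bot|+\frac{\pi|\alpha|}{2\sqrt\eps}\Bigr).
\end{equation}
Then, uniformly in $k$,
\begin{equation}\label{eq:betag}
\beta(k)=(1+\Ord(\sqrt\eps))\,C_0\,g(\alpha)/d .
\end{equation}
Substituting \eqref{eq:b} and using the inequality of arithmetic and geometric
means, we get
\begin{equation}\label{eq:g}
g(\alpha)=\frac{(\ell-1)(bN)^{1/(\ell-1)}\,t+t^{1-\ell}}\ell\ge(bN)^{1/\ell},
\qquad t=t(\alpha)=d\Bigl(\frac{2C_0}{\pi\ell|\alpha|}\Bigr)^{1/(\ell-1)},
\end{equation}
where $b=b(\alpha)$ and $N=N(\alpha)$. For $\alpha=\lambda^{-n}$ we write $b_n$
and $t_n=t_0\lambda^{n/(\ell-1)}$, and we define
\begin{equation}\label{eq:h1}
h_1(\eps)=\min_{n\in\Z}g(\lambda^{-n}).
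\end{equation}
Along the primary vectors,
$|\scprod k\omega|\,|k|^{\ell-1}=\gamma^*b_n+o(1)$ as $n\to\infty$. So
$\gamma^*$, $\delta$ and $C_0$ are the constants of \cite{DGG14a}, the
$g(\lambda^{-n})$ are the functions $g_n^*$ of that paper up to a shift of the
index, and the two definitions of $h_1$ agree for small $\eps$.

\begin{proposition}\label{prop:arith}
The function $h_1$ has the properties {\rm(a)} and {\rm(b)} of
Theorem~\ref{thm:main}, and $g(\alpha)\ge h_1(\eps)$ for every nonzero
$\alpha\in\Z[\Omega]$. Consequently $B=C_0h_1(\eps)/d+o(1)$.
\end{proposition}

The last assertion follows from the others by \eqref{eq:betag}, since
$\sqrt\eps/d\to0$. We prove the others in the next two sections.

\subsection{Properties of quadratic frequencies}

Here $g(\lambda^{-n})=\cosh\ln t_n$, and
$\ln t_n=n\ln\lambda+\frac14\ln\eps+\text{const}$. This proves (a), as
$A_1=\cosh(\frac12\ln\lambda)$.

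Next we note that
$|\Omega-\Omega'|\ge2A_1^2=1+\frac12(\lambda+\lambda^{-1})$. Indeed, for
$\Omega_a$ this reads $\sqrt{a^2+4}\ge1+\frac12\sqrt{a^2+4}$, and for
$\Omega_{1,a}$ it reads $\sqrt{a(a+4)}\ge\frac12(a+4)$, which holds for
$a\ge2$.

Given $\alpha\ne0$, choose $n$ so that $\zeta=\lambda^n\alpha$ satisfies
$\lambda^{-1/2}\le|\zeta|/\sqrt N\le\lambda^{1/2}$, where
$N=N(\alpha)=|\zeta\zeta'|$. If $\zeta\in\Z$, then
$g(\alpha)=|\zeta|\,g(\lambda^{-n})\ge h_1$. Otherwise $\zeta-\zeta'$ is a
nonzero integer multiple of $\Omega-\Omega'$, and
\[
2A_1^2\le|\Omega-\Omega'|\le|\zeta|+|\zeta'|\le2A_1\sqrt N .
\]
By \eqref{eq:g}, $g(\alpha)\ge\sqrt N\ge A_1\ge h_1$. \qed

\subsection{The cubic golden frequency vector}

We have $|\Omega'|^2=\lambda=1+\Omega^2$, $\re\Omega'=-\Omega/2$ and
$|\Omega-\Omega'|^2=1+3\Omega^2$. A vector $k^\bot$ orthogonal to $\omega$ is
the list of coefficients of a real polynomial $(X-\Omega)(q_0+q_1X)$, and then
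\[
|k^\bot|^2=\lambda(q_0^2+q_1^2)-2\Omega q_0q_1,\qquad
|\alpha'|^2=(1+3\Omega^2)(q_0^2-\Omega q_0q_1+\lambda q_1^2).
\]
The extreme values of the quotient of these forms are $\gamma^*(1\pm\delta)$.
Computing the characteristic equation of the pair, we find that
$(1+3\Omega^2)\gamma^*(1\pm\delta)$ are the roots of
$(1+\frac34\Omega^2)z^2-(1+\lambda^2)z+1+\Omega$. Thus
$\gamma^*\approx0.4867$ and
\begin{equation}\label{eq:delta}
1-\delta^2=\frac{(4+3\Omega^2)(1+\Omega)}{(1+\lambda^2)^2}=0.916\ldots,
\qquad\text{so}\quad0.28<\delta<0.3 .
\end{equation}

The bound $h_1\ge A_0^-$ is immediate from \eqref{eq:g}. For the upper bound,
let $\phi=\arg\Omega'$, so that $|\cos\phi|=\Omega^{3/2}/2<0.3$. Then
\[
\tfrac12(b_n+b_{n+1})=1+\delta\cos\phi\,\cos((2n+1)\phi+\vartheta)<1.09 .
\]
Two consecutive $t_n$ lie in
$[\lambda^{-1/2},\lambda^{1/2}]\subset[0.82,1.22]$, and for one of them
$\sqrt{b_n}<1.05$. The convex function $(2.1\,t+t^{-2})/3$ is less than $1.08$
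at $t=0.82$ and at $t=1.22$. Hence
\begin{equation}\label{eq:108}
h_1<1.08<(1+\delta)^{1/3}\le A_1^+,
\end{equation}
where the last step is again the inequality of the means. This proves (b).

If $N(\alpha)\ge2$, then $g(\alpha)\ge1.4^{1/3}>1.08>h_1$. It remains to see
that the elements with $N(\alpha)=1$, that is the units, are primary. A unit
$\zeta>1$ has $|\zeta'|<1$, so $1\le N(\zeta-1)<4(\zeta-1)$ and
$\zeta>5/4>\sqrt\lambda$. But a unit different from all $\pm\lambda^n$ would
produce one in $(1,\sqrt\lambda\,]$, after multiplication by some
$\pm\lambda^n$ and possibly inversion. \qed

\begin{remark}
The constant $A_1^+\approx1.0909$ is the one printed in the June 2013 preprint
of \cite{DGG14a}. The comparison argument given there leads to the exponents
$1/3$, $2/3$ instead of $1/6$, $1/3$ inside the bracket, and so to the larger
value $1.0984$. The bound \eqref{eq:108} covers both.
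\end{remark}

\section{Asymptotic estimates for the maximal splitting distance}
\label{sect:est}

We now assume the hypotheses of Theorem~\ref{thm:general}. The condition on $p$
means that $\mu=o(d^{2\ell+6})$. We put
\begin{equation}\label{eq:small}
\kappa=\mu d^{-\ell-2},\quad\eta=\kappa d^{-2},
\qquad\text{so that}\qquad
\eta=o(d^2),\quad\eta^2=o(\mu d^{-2}).
\end{equation}
The number $\kappa$ will bound the deformation of the whiskers, and
$\eta^2\ee^{-B}$ the error of the Melnikov approximation.

\subsection{Dominant harmonics of the Melnikov function}

The function $\beta$ is a norm on $\R^\ell$, whose ball of radius $R$ has
volume $\sim R^\ell\sqrt\eps=(Rd)^\ell$. By Minkowski's convex body theorem,
$B\lesssim1/d$. Replacing $\omega_\eps$ by $\nu$ in \eqref{eq:B} therefore
changes $B$ by $\Ord(\mu/d)=o(1)$, and we make this replacement from now on.
We write $\nu_k=\scprod k\nu$, so that
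\begin{equation}\label{eq:dioph}
|k|^{\ell-1}|\nu_k|\gtrsim d^{-\ell}\qquad(k\ne0).
\end{equation}
The \emph{Melnikov function} and its harmonics are
\begin{equation}\label{eq:M}
M(\theta)=2\int_{-\infty}^\infty\sech^2t\;\nabla f(\theta+\nu t)\,\df t,
\qquad
M_k=\frac{2\pi\nu_k}{\sinh(\pi\nu_k/2)}\,\ii kf_k\quad(k\ne0),
\qquad M_0=0.
\end{equation}

\begin{lemma}\label{lem:M}
Uniformly in $\theta_*\in\T^\ell$, one has
$\max_\theta|M(\theta)-M(\theta_*)|\sim d^{-2}\ee^{-B}$.
\end{lemma}

\begin{proof}
The maximum lies between $\max_k|M_k|$ and $2\sum_k|M_k|$, and
$|M_k|\sim|k|(1+|\nu_k|)\ee^{-\beta(k)}$. If $\beta(k)=B$, then
$|k|,|\nu_k|\lesssim B\lesssim1/d$, and \eqref{eq:dioph} forces
$|k|\sim|\nu_k|\sim B\sim1/d$. This gives the lower bound.

The open $\beta$-balls of radius $B/2$ around the integer vectors are disjoint.
Comparing volumes, at most $(2n+3)^\ell$ integer vectors satisfy
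$\beta(k)\le(n+1)B$. The upper bound follows from
\begin{equation}\label{eq:pack}
\sum_{k\ne0}\beta(k)^2\ee^{-\beta(k)}
\le\sum_{n\ge1}(2n+3)^\ell(n+1)^2B^2\ee^{-nB}\lesssim d^{-2}\ee^{-B}.
\end{equation}
\end{proof}

\subsection{A weighted Fourier algebra}

Let $\A$ be the space of functions on $\T^\ell$ with finite norm
\[
\|g\|=\sum_kw_k|g_k|,\qquad
w_k=\exp\min\{(\rho-d)|k|,\ B+\rho_0|k|\}.
\]
For vectors and matrices we take the largest norm of an entry. The exponent is
a concave increasing function of $|k|$ vanishing at $0$. Hence
$w_{k+k'}\le w_kw_{k'}$, and $\A$ is a Banach algebra. Real translations are
isometries of $\A$, and the $C^1$ norm of $g$ is $\Ord(\|g\|)$.

We need two composition estimates. Since
$\|\ee^{\ii\scprod k{\theta+\psi}}\|\le\ee^{(\rho-d)|k|+\|\scprod k\psi\|}$,
summing the Fourier series of $f$ gives, for its derivatives of order $j\le2$,
\begin{equation}\label{eq:f}
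\|\partial^jf(\theta+\psi)\|\lesssim\sum_k|k|^j\ee^{-d|k|/2}
\lesssim d^{-\ell-j}\qquad\text{if }\|\psi\|\le d^2 .
\end{equation}
Next, put $r=\pi/2-d$, and let $|\im s|<r$ and $\|\xi\|\le d^2(1+|s|)$. The
disc $|\tau-s|\le2d^2(1+|s|)$ stays at distance at least $d/2$ from the poles
of $\tanh\tau$, and on it $|\re\tau|\ge\frac34|s|-2$. The Taylor series at $s$
and Cauchy's inequalities give
\begin{equation}\label{eq:tanh}
\|\tanh(s+\xi)\|\lesssim d^{-1},\qquad
\|\tanh^{(j)}(s+\xi)\|\lesssim d^{-1-j}\ee^{-3|s|/2}\quad(j=1,2).
\end{equation}

The weight is small enough for the KAM torus to be controlled in $\A$,
whatever the value of $\rho_0$.

\begin{lemma}\label{lem:torus}
$\|u\|+\|v\|+\|\partial_\theta v\|\lesssim\kappa$.
\end{lemma}

\begin{proof}
For $0\le t\le1$ let $\|\cdot\|_t$ be the algebra norm with weights $w_k^t$.
It satisfies \eqref{eq:f} uniformly in $t$. If $k=0$ or $|k|\ge B/\rho_0$, then
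$w_k\le\ee^{2\rho_0|k|}$, and by \eqref{eq:kam} these harmonics contribute
$\Ord(\mu d^{-\ell})$. For the others $|k|\lesssim1/d$, so
$|\nu_k|\gtrsim|k|$ by \eqref{eq:dioph}. The invariance of $\mathcal T$ gives
\[
\ii\nu_ku_k=\Lambda v_k,\qquad\ii\nu_kv_k=-\mu\,[\nabla f(\theta+u)]_k
\qquad(k\ne0).
\]
Thus, by \eqref{eq:f}, the inequality $\|u\|_t\le d^2$ implies
\[
\|u\|_t+\|v\|_t+\|\partial_\theta v\|_t\lesssim\mu d^{-\ell-1}\le\kappa=o(d^2).
\]
By \eqref{eq:kam}, $\|u\|_t$ is finite and continuous in $t$, and it is less
than $d^2$ at $t=0$. So it never reaches $d^2$, and the estimate holds at
$t=1$.
\end{proof}

We use the convex domains
\[
S=\{|\im s|<r,\ \re s<2d\},\qquad Q=\{|\im s|<r,\ |\re s|<d\}.
\]
A \emph{function} $g(s,\theta)$ on one of them will mean a holomorphic map
$s\mapsto g(s,\cdot)\in\A$; equivalently, the norm is locally bounded and every
$g_k(s)$ is holomorphic. We set
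\[
D=\partial_s+\scprod\nu{\partial_\theta},\qquad s_k=\ii r\sgn\nu_k
\quad(\text{with }\sgn0=0).
\]
The weight is still large enough to detect the exponential smallness.

\begin{lemma}\label{lem:exp}
If $Dg=0$ on $Q$, then the values of $g$ at any two real points differ by
$\Ord(\ee^{-B}\sup_Q\|g\|)$.
\end{lemma}

\begin{proof}
We have $g_k(s)=g_k(0)\ee^{-\ii\nu_ks}$. Letting $s\to\pm\ii r$, we obtain
$\sum_{k\ne0}w_k\ee^{r|\nu_k|}|g_k(0)|\le2\sup_Q\|g\|$. For $k\ne0$, either
$w_k\ge\ee^B$, or
\[
\ln w_k+r|\nu_k|=\beta(k)-d(|k|+|\nu_k|)\ge(1-\Ord(d))B\ge B-\Ord(1).
\]
Hence $\sum_{k\ne0}|g_k(0)|\lesssim\ee^{-B}\sup_Q\|g\|$, while $g_0$ is
constant.
\end{proof}

Finally, we introduce two right inverses $\G$, $\I$ of $D$, and a right inverse
$\K$ of $D-2\tanh s$:
\begin{gather*}
(\G g)_k(s)=\int_{s_k}^s\ee^{\ii\nu_k(t-s)}g_k(t)\,\df t,\qquad
\I g(s,\theta)=\int_{-\infty}^0g(s+t,\theta+\nu t)\,\df t,\\
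\K g=\cosh^2s\;\I(g\sech^2s).
\end{gather*}
All three preserve the property of being real for real $(s,\theta)$; for $\G$
this is because $s_{-k}=\overline{s_k}$.

\begin{lemma}\label{lem:ops}
If $\|g\|\le1$ on $S$, then on $S$
\[
\|\G g\|\lesssim1+|s|,\qquad\|\K g\|\lesssim1,\qquad
\|\I(g\sech^2s)\|\lesssim d^{-1}\ee^{-|s|}.
\]
The first bound also holds with $Q$ in place of $S$.
If $\|g\|\le\ee^{-|s|}$ on $S$, then $\|\I g\|\lesssim\ee^{-|s|}$.
\end{lemma}

\begin{proof}
On the segment from $s_k$ to $s$ we have $|\ee^{\ii\nu_k(t-s)}|\le1$. There are
only three such segments, so $\|\G g\|$ is at most the sum of their lengths.
For $s\in S$ and $t\le0$ we have $|s+t|=|s|+|t|+\Ord(1)$, which gives the last
assertion. Moreover, on $S$,
\[
|\cosh s|\sim\ee^{|s|}\min\{1,\ |s-\ii\pi/2|,\ |s+\ii\pi/2|\}.
\]
The minimum is at least $d$, and it decreases at most by a bounded factor when
$s$ moves to the left, since $\re s<2d$. Hence
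$|\cosh s/\cosh(s+t)|\lesssim\ee^t$ and
$\int_{-\infty}^0|\cosh(s+t)|^{-2}\df t\lesssim d^{-1}\ee^{-|s|}$. These are
the two remaining bounds.
\end{proof}

\subsection{Parameterization of the whiskers}

For $0<x<2\pi$ we use coordinates $(\tau,P)$ in which the upper separatrix is
$P=0$, and the section $x=\pi$ is $\tau=0$:
\[
x=4\arctan\ee^\tau,\qquad y=2(1+P)\sech\tau .
\]
For $z=(\tau,P,\varphi,I)$, Hamilton's equations take the form $\dot z=X(z)$,
namely
\[
\dot\tau=1+P,\quad
\dot P=(2P+P^2-\mu f(\varphi))\tanh\tau,\quad
\dot\varphi=\omega_\eps+\Lambda I,\quad
\dot I=\mu(2\sech^2\tau-1)\nabla f(\varphi).
\]
We look for solutions of the invariance equation $DZ=X(Z)$ of the form
\begin{equation}\label{eq:Z}
Z(s,\theta)=(s+\xi,\ P,\ \theta+u(\theta)+\psi,\ v(\theta)+J).
\end{equation}
The equation says that $t\mapsto Z(s+t,\theta+\nu t)$ is a trajectory. It is
equivalent to
\begin{equation}\label{eq:inv}
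D\xi=P,\qquad(D-2\tanh s)P=R_1,\qquad D\psi=\Lambda J,\qquad DJ=R_2,
\end{equation}
where the following functions of $z$, which have $(s,\theta)$ as parameters,
are evaluated at $z=Z$:
\begin{align*}
R_1&=2(\tanh\tau-\tanh s)P+(P^2-\mu f(\varphi))\tanh\tau,\\
R_2&=2\mu\sech^2\tau\,\nabla f(\varphi)
 -\mu\,[\nabla f(\varphi)-\nabla f(\theta+u)].
\end{align*}
Whenever $\|\tau-s\|\lesssim\kappa(1+|s|)$ and
$\|P\|+\|\varphi-\theta\|\lesssim\kappa$, we have
\begin{equation}\label{eq:R}
\|\partial_\tau R_i\|\lesssim\eta\,\ee^{-3|s|/2},\qquad
\|\partial_PR_i\|+\|\partial_\varphi R_i\|\lesssim\eta\qquad(i=1,2).
\end{equation}
Indeed, the terms of these derivatives without a factor $\mu$ are
$(2P+P^2)\sech^2\tau$ and $2(\tanh\tau-\tanh s)+2P\tanh\tau$, which are
$\Ord(\kappa d^{-2})$ by \eqref{eq:tanh}. The other terms are multiples of
$\mu\,\partial^2f$ and of $\mu\tanh^{(n)}\!\tau\;\partial^jf$ with $n,j\le2$
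and $n+j\le3$, which are $\Ord(\mu d^{-\ell-4})$ by \eqref{eq:f} and
\eqref{eq:tanh}. Each term of $\partial_\tau R_i$ contains a derivative of
$\tanh$, which supplies the decay.

A subscript $I$ will denote the $I$-component of a vector, or the corresponding
rows of a matrix.

\begin{proposition}\label{prop:whiskers}
There are solutions $Z^\ut$ on $S$ and $Z^\st$ on $-S$ of the form
\eqref{eq:Z}, real for real arguments, such that:
\begin{itemize}
\item[\rm(a)] $\|\xi\|\lesssim\kappa(1+|s|)$, \ $\|P\|\lesssim\kappa$, \
$\|\psi\|+\|J\|\lesssim\kappa\,\ee^{-|s|}$;
\item[\rm(b)] for any real shift $(s',\theta')=\Ord(\kappa)$ one has, in $\A$
and uniformly for $s\in Q$,
\[
Z^{\ut,\st}_I(s+s',\theta+\theta')
=v(\theta)+2\mu\int_{\mp\infty}^0\sech^2(s+t)\,\nabla f(\theta+\nu t)\,\df t
+\Ord(\kappa\eta).
\]
\end{itemize}
\end{proposition}

\begin{proof}
We treat $Z^\ut$. For $Z^\st$ one integrates from $+\infty$ in the definition
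of $\I$. Consider the Banach space of pairs $(P,J)$ on $S$, real for real
arguments, with the norm $\sup_S(\|P\|+\ee^{|s|}\|J\|)$. Put $\xi=\G P$ and
$\psi=\Lambda\I J$. By Lemma~\ref{lem:ops}, a pair of norm $1$ gives
$\|\xi\|\lesssim1+|s|$ and $\|\psi\|\lesssim\ee^{-|s|}$. Any fixed point of
\[
(P,J)\longmapsto(\K R_1,\ \I R_2)
\]
solves \eqref{eq:inv}. At the origin, $R_1=-\mu f(\theta+u)\tanh s$ and
$R_2=2\mu\sech^2s\,\nabla f(\theta+u)$. By Lemmas~\ref{lem:torus}
and~\ref{lem:ops} and by \eqref{eq:f}, the image of the origin has norm at most
$C\kappa$ for some constant $C$. On the ball of radius $2C\kappa$ the map has
Lipschitz constant $\Ord(\eta)$. This follows from \eqref{eq:R} and
Lemma~\ref{lem:ops}, since $(1+|s|)\ee^{-3|s|/2}\lesssim\ee^{-|s|}$ and
$\partial_PR_2=0$. So the map is a contraction of this ball, and (a) follows.

For (b), write $J=\I R_2$ at the shifted arguments. By (a) and \eqref{eq:f},
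the term of $R_2$ containing the square bracket is $\Ord(\kappa^2\ee^{-|s|})$.
After the shift we still have $\|\tau-s\|\lesssim\kappa(1+|s|)$ and
$\|\varphi-\theta\|\lesssim\kappa$. Hence, by \eqref{eq:f} and \eqref{eq:tanh},
the other term is
$2\mu\sech^2s\,\nabla f(\theta)+\Ord(\kappa\eta\,\ee^{-|s|})$. Now apply $\I$,
and note that $\|v(\cdot+\theta')-v\|\lesssim\kappa^2$ by
Lemma~\ref{lem:torus}.
\end{proof}

Let us restrict these solutions to real arguments. For $|s|\le d$, part (a),
Lemma~\ref{lem:torus} and Cauchy's inequality in $s$ show that $Z^{\ut,\st}$
are $\Ord(\kappa/d)$-close to $(s,0,\theta,0)$ in the $C^1$ norm. Their images
over $|\tau|\le d/2$ are therefore \emph{graphs over $(\tau,\varphi)$, with
Lipschitz constant $\Ord(\eta)$}. In the original coordinates,
$Z^{\ut,\st}(s,\theta)$ tends exponentially to $(0,0,\theta+u,v)$ as
$s\to\mp\infty$, together with its first derivatives. Thus each solution
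describes a full $\ell$-torus of distinct orbits asymptotic to $\mathcal T$,
and so it parameterizes the upper branch of the corresponding whisker.

\begin{lemma}\label{lem:hom}
The two whiskers have a common point on the section $x=\pi$.
\end{lemma}

\begin{proof}
Lift a loop $\Gamma$ of $\T^\ell$ to the section of either whisker. The action
$\oint(y\,\df x+\scprod I{\df\varphi})$ of the lift is
$\oint_\Gamma\scprod{\J^{\ut,\st}}{\df\varphi}$, and it is preserved by the
flow. As $t\to\mp\infty$, the transported loop becomes $C^1$-close to loops of
$\mathcal T$ in the homotopy class of $\Gamma$. These all have the same action,
because $\mathcal T$ is isotropic. Hence
$\oint_\Gamma\scprod\M{\df\varphi}=0$. So $\M$ is the gradient of a function on
$\T^\ell$, and it vanishes at some $\varphi_*$. Both whiskers have the energy
of $\mathcal T$, and $y>0$ on them, so also
$y^\ut(\varphi_*)=y^\st(\varphi_*)$.
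\end{proof}

\subsection{Validation of the Poincar\'e--Melnikov method}

\begin{proposition}\label{prop:valid}
There is a continuous surjective map $\Theta:\T^\ell\to\T^\ell$ such that,
uniformly in $\varphi$,
\[
\M(\varphi)=\mu\,[M(\Theta(\varphi))-M(\Theta(\varphi_*))]
+\Ord(\eta^2\ee^{-B}).
\]
\end{proposition}

\begin{proof}
\emph{The linear system.} Write the point of Lemma~\ref{lem:hom} as
$Z^\ut(s_*,\theta_*)=Z^\st(s_*+s',\theta_*+\theta')$, where $s_*$, $s'$,
$\theta'$ are real and $\Ord(\kappa)$. On $Q$ define
\[
\Delta(s,\theta)=Z^\ut(s,\theta)-Z^\st(s+s',\theta+\theta').
\]
Then $\Delta(s_*,\theta_*)=0$, and Proposition~\ref{prop:whiskers} gives
\begin{equation}\label{eq:Delta}
\|\Delta\|\lesssim\kappa,\qquad
\|\Delta_I-\mu\widetilde M\|\lesssim\kappa\eta,\qquad
\widetilde M:=2\int_{-\infty}^\infty\sech^2(s+t)\,\nabla f(\theta+\nu t)\,\df t .
\end{equation}
Note that $D\widetilde M=0$, and $\widetilde M(s,\theta)=M(\theta-\nu s)$ for
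real $s$. Both terms of $\Delta$ solve $DZ=X(Z)$. Integrating the Jacobian of
$X$ along the segment that joins them, and using \eqref{eq:R}, we get
\[
D\Delta=(A(s)+E(s,\theta))\Delta,\qquad
A(s)z=(P,\ 2P\tanh s,\ \Lambda I,\ 0),\qquad\|E\|\lesssim\eta .
\]

\emph{Its solution.} The system $z'=A(s)z$ has the fundamental matrix
\[
\Phi(s)z=\Bigl(\tau+P\int_0^s\cosh^2t\,\df t,\ \ P\cosh^2s,\ \
\varphi+s\Lambda I,\ \ I\Bigr).
\]
On $Q$ we have $\Phi=\Ord(1)$ and $\Phi^{-1}=\Ord(d^{-2})$, and the $I$-rows of
both matrices are those of the identity. So $F=\Phi^{-1}E\Phi$ satisfies
$\|F\|\lesssim\eta d^{-2}=o(1)$ and $\|F_I\|\lesssim\eta$. Since $\G$ is
bounded on $Q$, a Neumann series solves the matrix equation
\[
Y=\Id+\G(FY),\qquad\text{with}\quad
\|Y-\Id\|=o(1),\quad\|(Y-\Id)_I\|=\|\G(F_IY)\|\lesssim\eta .
\]
Thus $Y$ is invertible and $DY=FY$. It follows that
\begin{equation}\label{eq:m}
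\Delta=\Phi Ym\quad\text{with}\quad Dm=0,
\qquad\text{and}\qquad\Delta_I=m_I+(Y-\Id)_I\,m .
\end{equation}
From \eqref{eq:Delta} and \eqref{eq:m} we obtain, on $Q$,
\[
\|m\|\lesssim\kappa d^{-2}=\eta,\qquad\|m_I-\mu\widetilde M\|\lesssim\eta^2 .
\]

\emph{Real points.} We apply Lemma~\ref{lem:exp} to $m$ and to
$m_I-\mu\widetilde M$. As $m(s_*,\theta_*)=0$, at all real points we have
$|m|\lesssim\eta\,\ee^{-B}$ and
$m_I=\mu[\widetilde M-\widetilde M(s_*,\theta_*)]+\Ord(\eta^2\ee^{-B})$.
By \eqref{eq:m}, now read pointwise,
\begin{equation}\label{eq:real}
|\Delta|\lesssim\eta\,\ee^{-B},\qquad
\Delta_I=\mu\,[M(\theta-\nu s)-M(\theta_*-\nu s_*)]+\Ord(\eta^2\ee^{-B}).
\end{equation}
Given $\varphi$, let $Z^\ut(s,\theta)$ be the point of the unstable graph over
$(0,\varphi)$, and put $\Theta(\varphi)=\theta-\nu s$. This map is continuous
and homotopic to the identity, hence surjective. The point
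$Z^\ut(s,\theta)-\Delta(s,\theta)$ lies on the stable graph, whose Lipschitz
constant is $\Ord(\eta)$. Therefore
$\M(\varphi)=\Delta_I(s,\theta)+\Ord(\eta|\Delta(s,\theta)|)$, and
\eqref{eq:real} concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:general}]
By Lemma~\ref{lem:M}, the main term in Proposition~\ref{prop:valid} has maximum
$\sim\mu d^{-2}\ee^{-B}$. By \eqref{eq:small}, the error is
$o(\mu d^{-2}\ee^{-B})$. This is Theorem~\ref{thm:general}. Together with
Proposition~\ref{prop:arith} it gives Theorem~\ref{thm:main}, since
$d^2=\eps^{1/\ell}$.
\end{proof}

\begin{remark}
For $p\ge3$ the estimate is insensitive to the coordinates used to measure the
distance. Conservation of energy gives
$|y^\ut-y^\st|\lesssim|\scprod\nu\M|+|\M|$. By \eqref{eq:M} and \eqref{eq:pack}
we have $|\scprod\nu M|\lesssim d^{-2}\ee^{-B}$, and
$|\nu|\eta^2\sim\mu^2d^{-3\ell-8}\le\mu d^{-2}$. So
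Proposition~\ref{prop:valid} yields $|y^\ut-y^\st|\lesssim\max|\M|$, and the
full distance in the $(y,I)$ directions has the same size as $\max|\M|$.
More generally, let $W$ be an $\R^\ell$-valued $C^1$ function vanishing on the
stable whisker, with $\partial_IW=\Id+o(1)$ and $\partial_yW=o(1)$. By the mean
value theorem, the maximum of $|W|$ on the section of the unstable whisker is
$(1+o(1))\max|\M|$. This applies to the actions, counted from the stable
whisker, of any flow-box coordinates that are $C^1$-close to the unperturbed
ones. As those actions are constant along the flow, the choice of the section
is then immaterial as well.
\end{remark}

\end{document}
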